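# Strategic Memory as Data Compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a repeated zero-sum game between finite automata, a subexponential advantage in size is worthless, while a large enough exponential advantage is decisive. Neyman (1997) asked what happens in between. This paper settles the question for every finite stage game. When the players have $k$ and $m$ states and $(\log m)/k\to\theta>0$, the value converges to a limit $w(\theta)$, and $w$ is continuous with no exceptional exponent. The proof measures a class of automata by a minimax description length, and $w$ is the inverse of the rate at which this length grows. Three applications show that every exponential advantage has a strict payoff, locate the exponent at which the advantage becomes decisive, and show that the rate–distortion formula known for oblivious automata fails for automata that react to their opponent.

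## 1 Introduction

In his study of repeated games between finite automata, Neyman (1997) asks how much a player gains from having a larger memory than the opponent. Fix a zero-sum stage game. Let $V(k,m)$ be the value of the repeated game in which the maximizer mixes over automata with $k$ states and the minimizer mixes over automata with $m$ states.

The two extremes are understood. Ben-Porath (1993) showed that if $m\ge k$ and $(\log m)/k\to0$, then $V(k,m)$ tends to the value of the stage game. Neyman (1997) showed that if $(\log m)/k$ exceeds a constant, the maximizer is held to the pure maxmin payoff. For the intermediate range $m\approx e^{\theta k}$, Neyman conjectured that the upper and lower limits of $V(k,m)$ coincide and are continuous in $\theta$, except possibly at one critical exponent. To my knowledge, even the existence of the limit has remained open.[^1]

[^1]: The earlier results and the conjecture are paraphrased, and I have not checked their wording against the original texts. No proof below depends on them. The oblivious formula enters only as a benchmark.

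The closest result concerns *oblivious* automata, which ignore the opponent and simply repeat a fixed sequence. When the maximizer is oblivious, Neyman (2008) identifies the limit with a distortion–rate function; see also Peretz (2013). Related entropy arguments appear in Neyman and Okada (1999) and, for bounded recall, in Lehrer (1988) and Peretz (2012). An automaton that reacts is harder to analyze, because any attempt to learn its sequence changes that sequence. Counting parameters does not help. A transition table contains on the order of $k\log k$ nats, whereas the minimizer's memory holds only $\theta k$.

This paper approaches the problem through data compression. Cueva (2026), building on Shtarkov (1987), argues that the flexibility of an economic model should be measured by the minimax length of a code for the data it can generate, and shows that parameter counts can be a poor guide to this length. Here the model is a class of automata, and the data to be described are plays in which the automaton is beaten. The resulting complexity grows at most linearly in $k$. Its growth rate turns out to be exactly the memory exponent that the minimizer needs.

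To illustrate, consider matching pennies, where the minimizer loses one unit whenever it fails to match. Table 1 reports the exponent needed to keep the loss rate at $\delta$. Against an oblivious opponent, tolerating a few mistakes saves the entropy of their locations. A reactive opponent can take away at least half of this saving, by making each mistake cost the minimizer its place in the sequence.

**Table 1: Memory exponent required in matching pennies**

| Opponent | $\delta\downarrow0$ | $\delta=\frac12-u,\ u\downarrow0$ |
|---|---|---|
| Oblivious | $\log2-\delta\log\frac1\delta-O(\delta)$ | $(2+o(1))u^2$ |
| Reactive, lower bound | $\log2-\frac12\delta\log\frac1\delta-O(\delta)$ | $2u^2$ |
| Reactive, upper bound | $\log 2$ | $O(u\log^2\frac1u)$ |

*Notes:* The first row is the rate–distortion function of a fair coin. The other rows are proved in Sections 4–6.

The main contribution is a proof of Neyman's conjecture, with no exceptional exponent. Convergence rests on showing that a code for small automata can be reused against large ones at the same rate per state. Continuity rests on showing that any slack in the target payoff can be exchanged for a proportional saving in memory. The paper then applies the characterization to three questions.

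**Application 1: Small advantages.** If the stage game's value exceeds its pure maxmin, then $w(\theta)$ is strictly below that value for every $\theta>0$. Ben-Porath's subexponential condition therefore cannot be weakened.

**Application 2: Decisive advantages.** A fractional covering number bounds the exponent at which the maximizer is held to the pure maxmin. The bound is exact when all rows of the payoff matrix have the same minimum.

**Application 3: The value of reacting.** In matching pennies, just below the decisive exponent, reactive automata earn asymptotically at least twice as much as oblivious ones.

Section 2 defines the complexity measure, and Section 3 proves the main theorem. Sections 4–6 contain the applications, and Section 7 concludes. The Appendix proves two lemmas.

## 2 Automata as Models, Strategies as Codes

The stage game has finite action sets $I$ and $J$ and a nonconstant payoff $g:I\times J\to\mathbb R$. Player 1 maximizes and player 2 minimizes. Write $\mathrm{val}$ for the value in mixed actions, and put
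$$v_*=\max_i\min_j g(i,j),\qquad R=\max g-\min g .$$
A best reply of player 2 to any pure action yields at most $v_*$. Logarithms are natural unless a base is shown.

An *automaton* consists of a finite set of states, an initial state, an action for each state, and a successor for each state and each action of the opponent. Two automata generate an eventually periodic play, and their payoff is its long-run average. $V(k,m)$ is the mixed value of the game in which the players choose automata with at most $k$ and $m$ states.

A *module* of size $\ell$ is an automaton of player 1 with at most $\ell$ states, some of whose transitions may lead to an *exit* that ends the play. Its initial state is called the entry. After padding and relabeling, there are at most $e^{\eta_\ell}$ modules, where
$$\eta_\ell=\ell\log\big(|I|(\ell+1)^{|J|}\big)=O(\ell\log\ell).$$
Any set of states of an automaton or module, together with a chosen entry, *induces* a module in which all transitions out of the set become exits.

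Throughout, *levels* $v,v'$ lie in $[v_*,\max g]$. Each transition carries a stage payoff, and the *gain* of a walk at level $v$ is $\sum_t(v-g(i_t,j_t))$. A module is *$v$-safe* if every cycle in it has negative gain at level $v$. Any walk splits into cycles and a path of at most $\ell$ steps. Hence
$$\text{every walk in a $v$-safe module of size $\ell$ has gain at most $R\ell$ at level $v$.}\tag{1}$$

A pure strategy of player 2, with unrestricted memory, *passes* a module at level $v$ if the play reaches the exit with average payoff at most $v$. A mixed strategy $Q$ serves as a code, assigning to a module the length $-\log Q(\text{pass})$. The *complexity* of the safe modules is the minimax length
$$\mathrm{COMP}_\ell(v)=\min_Q\ \max_{A\ v\text{-safe of size }\ell}\ -\log Q(\text{pass }A\text{ at level }v).\tag{2}$$
There are finitely many modules, so the minimax theorem applies. Thus
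$$e^{-\mathrm{COMP}_\ell(v)}=\min_\mu\max_\tau\ \mu(\tau\text{ passes at level }v),\tag{3}$$
where $\mu$ ranges over distributions on $v$-safe modules of size $\ell$, and $\tau$ over pure strategies.

A walk consisting of best replies cannot close a cycle in a safe module, so it exits within $\ell$ steps. Uniformly random play therefore gives $\mathrm{COMP}_\ell(v)\le\ell\log|J|$. Define the *complexity rate*
$$\kappa(v)=\liminf_{\ell\to\infty}\frac{\mathrm{COMP}_\ell(v)}{\ell}.$$
Raising $v$ removes modules and makes passing easier, so $\kappa$ is nonincreasing. At $v=\max g$, safe modules have no cycles and every strategy passes, so $\kappa(\max g)=0$.

### A simple example

Let $I=J=\{1,\dots,n\}$, with payoff 0 for a match and 1 otherwise, and take $v=0$. Each safe module $A$ emits one sequence as long as it is matched. Pad this sequence to length $\ell$, and let $P_A$ be the point mass on it. Passing means guessing the sequence up to the exit, and every sequence of length $\ell$ occurs. Hence
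$$\mathrm{COMP}_\ell(0)=\log\sum_{x\in I^\ell}\max_AP_A(x)=\ell\log n .$$
This is the Shtarkov complexity used by Cueva (2026). It is much smaller than the parameter count $\eta_\ell$. Definition (2) extends it to interactive play with a tolerance for losses.

### From codes to libraries

A *plan* is a pure strategy of player 2 together with a fixed positive duration. A *word* is a plan that ignores player 1. A *library* is a finite set of plans.

**Lemma 1.** *Let $v<v'$ and $\ell\ge1$. There is a library $\mathcal L$ with*
$$|\mathcal L|\le\big\lceil(\eta_\ell+1)e^{\mathrm{COMP}_\ell(v)}\big\rceil\,\frac{R\ell}{v'-v}$$
*such that, for every $v'$-safe module of size $\ell$, some plan in $\mathcal L$ reaches the exit exactly in its last period, with average payoff at most $v$.*

*Proof.* Draw $\lceil(\eta_\ell+1)e^{\mathrm{COMP}_\ell(v)}\rceil$ strategies independently from an optimal $Q$. A $v'$-safe module is $v$-safe, so all of them fail on it with probability at most $e^{-\eta_\ell-1}$. By a union bound, some draw contains a passing strategy for every such module. A pass of length $T$ has gain at least $(v'-v)T$ at level $v'$, so $T\le R\ell/(v'-v)$ by (1). Pair each strategy with each such duration. ∎

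For fixed $v$ and $v'$, the lemma gives $\log|\mathcal L|\le\mathrm{COMP}_\ell(v)+O(\log\ell)$.

## 3 The Value of an Exponential Advantage

For $\theta>0$, define
$$w(\theta)=\inf\{v\in[v_*,\max g]:\ \kappa(v)<\theta\}.$$

**Theorem.** *For every finite stage game, $w$ is nonincreasing and continuous on $(0,\infty)$. If $k\to\infty$ and $(\log m)/k\to\theta\in(0,\infty)$, then*
$$V(k,m)\to w(\theta).$$
*Moreover, player 2 can guarantee $w(\theta)+o(1)$ with a single automaton, without mixing.*

The proof combines three propositions. The first two show that player 2's memory must cover the description length and that nothing more is needed. The third shows that $\kappa$ has no flat part at a positive height.

### 3.1 Defending

**Proposition 1.** *For all $k$, $m$ and $v$,*
$$V(k,m)\ge v-Rm\,e^{-\mathrm{COMP}_k(v)}.$$

*Proof.* Player 1 draws a module of size $k$ from an optimal $\mu$ in (3) and redirects its exits to its entry. Fix an automaton of player 2. Each of its $m$ states, used as the initial state, defines a pure strategy. With probability at least $1-me^{-\mathrm{COMP}_k(v)}$, none of these strategies passes.

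On that event, consider the periodic part of the play. If it contains an exit, it is a concatenation of trips from entry to exit, each with average payoff above $v$. Otherwise it is a closed walk in a safe module. In both cases its average exceeds $v$. Off that event, the payoff is at least $v-R$. ∎

### 3.2 Exploiting

A *lasso* from a vertex $x$ of a directed graph is a walk starting at $x$ whose last vertex repeats an earlier one. It consists of a *stem*, possibly empty, followed by a *loop*. Graphs may have self-loops, and out-degree counts distinct out-neighbors.

**Lemma 2.** *Fix $d\ge1$. In a directed graph with $n$ vertices and all out-degrees at least $d$, every vertex starts a lasso of length at most $(1+o(1))n/d$. The error term tends to zero as $n\to\infty$, uniformly over graphs and vertices.*

For cycles with no prescribed starting point, this is the asymptotic form of the Caccetta–Häggkvist (1978) conjecture, proved by Chvátal and Szemerédi (1983). Here the stem must fit within the same budget, since player 2 does not choose where it starts. Appendix A adapts their contraction argument to obtain this.

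**Proposition 2.** *Fix $v<v'$, an integer $\ell$, and a library $\mathcal L$ as in Lemma 1. For every $k$, player 2 has an automaton with $m_k$ states that holds every $k$-state automaton to at most $v'$, where*
$$\log m_k\le k\,\frac{\log|\mathcal L|}{\ell}+o(k).$$

*Proof.* Fix an automaton of player 1, padded to exactly $k\ge\ell$ states.

*Step 1: A graph with large out-degree.* Call a state *terminal* if it starts a lasso of at most $\ell$ transitions whose loop has average payoff at most $v'$. For a nonterminal state $x$, let $N(x)$ be the set of states at which some plan in $\mathcal L$, started at $x$, ends with average payoff at most $v$.

We claim that $|N(x)|\ge\ell$. Suppose not, and let $S$ consist of the states reachable from $x$ without leaving $N(x)\cup\{x\}$. Then $|S|\le\ell$. The module induced by $S$ with entry $x$ is $v'$-safe, since otherwise $x$ would be terminal. By Lemma 1, some plan leaves $S$ exactly in its last period, with average payoff at most $v$. The state $y$ that it reaches lies in $N(x)$ and is a successor of a state in $S$. Hence $y\in S$, a contradiction.

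Draw an edge from each nonterminal $x$ to every element of $N(x)$, and from each terminal state to every state. All out-degrees are at least $\ell$. By Lemma 2, every state starts a lasso with at most $n_k=(1+o(1))k/\ell$ edges in this graph.

*Step 2: Scripts.* A *script* is a list of at most $n_k$ plans from $\mathcal L$, followed by at most two words of length at most $\ell$, with a mark dividing the list into a stem and a nonempty loop. The number of scripts is
$$N\le k^{O(1)}|\mathcal L|^{n_k}.$$
To *execute* a script, player 2 runs its stem once and then repeats its loop. It abandons the script as soon as one repetition has average payoff above $v'$.

From every state of player 1, some script is never abandoned. To see this, take the lasso from Step 1. If it contains no terminal state, use the plans corresponding to its edges. The loop then returns player 1 to the same state each time, with the same average payoff, which is at most $v$. Otherwise, follow the lasso to its first terminal state. Then use two words for the stem and loop of that state's short lasso, omitting the first word if that stem is empty.

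*Step 3: Trial and error.* Draw $Nk^2$ scripts independently and uniformly, and execute them in order, moving on whenever one is abandoned. Whatever state a trial starts from, it is never abandoned with conditional probability at least $1/N$. Thus all trials are abandoned with probability at most $e^{-k^2}$. There are at most $e^{\eta_k}$ opposing automata and $\eta_k<k^2$ for large $k$, so one fixed sequence of scripts succeeds against all of them. The resulting long-run payoff is at most $v'$.

Player 2 must store the trial number, the position in the script, the history within the current plan, and the counts of action pairs in the current repetition. Plans have bounded duration, so $Nk^{O(1)}$ states suffice. The finitely many small values of $k$ do not affect the asymptotic bound; for them, a longer sequence of scripts serves the same purpose. ∎

### 3.3 Exchanging payoff for memory

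Propositions 1 and 2 already give convergence unless $\theta$ is the height of a flat part of $\kappa$. To exclude flat parts, player 2 will learn some stretches of the opponent during play and so avoid storing them.

In a $v'$-safe module, let $\phi(s)$ be the largest gain at level $v'$ of a walk ending at $s$. This *potential* is finite, and every transition $s\to s'$ with payoff $g$ satisfies
$$\phi(s')\ge\phi(s)+v'-g.\tag{4}$$
Order the states by increasing potential, breaking ties arbitrarily. The position of a state in this order is its *rank*.

**Lemma 3.** *Fix $v'>v_*$. For every integer $b\ge2$ there are libraries $\mathcal F_1$ and $\mathcal F_2$, with*
$$\log|\mathcal F_1|=O(\log b),\qquad\log|\mathcal F_2|=O(b\log b),$$
*that have the following property. From any state of any $v'$-safe module, of any size, there are $r\in\{1,2\}$ and a plan in $\mathcal F_r$ that reaches the exit or raises the rank by at least $b^r$.*

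These plans advance at a negligible description length per unit of rank, although they may lose payoff. The difficulty is that mistakes made while learning can push the play downward without limit. Appendix B prevents this by describing a thin layer of states in full.

**Proposition 3.** *If $v<v'$ and $\kappa(v)>0$, then $\kappa(v')<\kappa(v)$.*

*Proof.* Write $\kappa=\kappa(v)$. Since $\kappa>0$, we have $|J|\ge2$. Player 2 will use four libraries. The *price* of a plan is the logarithm of four times the size of its library. Consider the code that repeatedly picks a library uniformly, picks a plan uniformly from it, and runs that plan. It follows any given sequence of plans with probability at least $e^{-\text{total price}}$. It therefore suffices to find a cheap passing sequence for each $v'$-safe module.

Choose $b$ so that plans in $\mathcal F_r$ have price at most $\kappa b^r/2$ for $r=1,2$. Let $K$ bound their durations. Put
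$$c=\frac{\kappa}{4\log|J|},\qquad c'=\frac{(v'-v)c}{2RK},\qquad\varepsilon=\frac{c'\kappa}{4}.$$
By Lemma 1 and the definition of $\kappa$, we can choose $\ell$ so that:

- plans in $\mathcal L$ have price at most $(\kappa+\varepsilon)\ell$;
- plans in the library of words of length at most $c\ell$ have price at most $\kappa\ell/2$;
- $n:=\lfloor(v'-v)c\ell/(RK)\rfloor\ge c'\ell$.

Fix a $v'$-safe module of size $L$. The sequence is built in rounds and ends when the exit is reached. All gains are measured at level $v'$.

At the start of a round, apply Lemma 1 to the module induced by the current state and the next $\ell-1$ states in rank, or all remaining states if there are fewer. This gives a plan that leaves that set after $T$ periods, with gain at least $(v'-v)T>0$. By (4), it ends at the exit or at a strictly higher potential. In the latter case the rank has risen by at least $\ell$. There are now two cases.

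If $T\le c\ell$, replace the plan by the word that produces the same play, and end the round. Its price is at most $\kappa/2$ per unit of rank.

If $T>c\ell$, keep the plan and follow it with $n$ plans from Lemma 3. These lose at most $nRK\le(v'-v)c\ell$, so the round's gain stays nonnegative while they run. Let $d\ge c'\ell$ be the sum of their guaranteed rank increases. The price of the round per unit of rank is at most
$$\frac{(\kappa+\varepsilon)\ell+\kappa d/2}{\ell+d}\le\frac{\kappa+\varepsilon+c'\kappa/2}{1+c'}=:\kappa_1,\qquad\frac\kappa2<\kappa_1<\kappa .$$

Rank can rise by at most $L$ in total, so the exit is reached, and the total gain at that moment is nonnegative. The final round has a price bounded independently of $L$. Hence $\mathrm{COMP}_L(v')\le\kappa_1L+O(1)$. ∎

### 3.4 Proof of the Theorem

If $w(\theta)<v'\le\max g$, there is $v<v'$ with $\kappa(v)<\theta$. By Lemma 1, some $\ell$ has $(\log|\mathcal L|)/\ell<\theta$. By Proposition 2, for large $k$ a single $m$-state automaton holds player 1 to $v'$. Hence $\limsup V(k,m)\le w(\theta)$, a bound that is trivial if $w(\theta)=\max g$.

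If $v_*\le v<w(\theta)$, pick $v'\in(v,w(\theta))$. Then $\kappa(v)\ge\kappa(v')\ge\theta>0$, and Proposition 3 gives $\kappa(v)>\theta$. Therefore $\mathrm{COMP}_k(v)-\log m\to\infty$, and Proposition 1 gives $\liminf V(k,m)\ge v$. Player 1 can always guarantee $v_*$ with one state, so $\liminf V(k,m)\ge w(\theta)$.

Monotonicity of $w$ is immediate. We have also shown that $\kappa(v)<\theta$ for every level $v>w(\theta)$, and $\kappa(v)>\theta$ for every level $v<w(\theta)$. Each of these strict inequalities survives a small change in $\theta$. Thus $w$ is continuous. ∎

## 4 Application 1: Small Advantages

**Proposition 4.** *Suppose $\Delta=\mathrm{val}-v_*>0$. There is $c>0$ such that, for all small $\theta>0$,*
$$\frac{c\,\theta}{\log^2(1/\theta)}\le\mathrm{val}-w(\theta)\le R\sqrt{\theta/2}.$$

*Proof.* For the right inequality, use a *chain*: a module that emits $\ell$ actions regardless of player 2 and then exits. Chains have no cycles, so they are safe. Draw the actions independently from an optimal mixed action. By the Azuma–Hoeffding inequality, any pure strategy passes at level $\mathrm{val}-u$ with probability at most $e^{-2\ell u^2/R^2}$. By (3), $\kappa(\mathrm{val}-u)\ge2u^2/R^2$.

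For the left inequality, fix $\ell$ and put
$$u=\frac{\Delta^2}{4R(\ell+\eta_\ell)},\qquad v=\mathrm{val}-u.$$
Let $\mu$ be any distribution on $v$-safe modules of size $\ell$. Consider an ideal play in which player 2's first action is a designated best reply to player 1's first action. In each later period $t$, player 2 best-replies to $p_t$, the conditional law of player 1's action given the past and given that no exit has occurred. Guessing the first action uniformly reproduces this play with probability $1/|J|$, whatever the module.

Let $T$ be the exit time and $Y_t$ the gain at level $v$ after $t$ periods. The first payoff is at most $v_*$. Each later payoff has conditional mean at most $\mathrm{val}$. It also has conditional mean at most
$$v_*+R\big(1-\max_ip_t(i)\big)\le v_*+R\,H(p_t),$$
where $H$ is entropy. The play is a function of the module, so the chain rule gives $\mathbb E\sum_{2\le t\le T}H(p_t)\le\eta_\ell$. Using (1) and $v-v_*\ge\Delta/2$, for every $n$,
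$$R\ell\ge\mathbb E\,Y_{T\wedge n}\ge\tfrac\Delta2\,\mathbb E[T\wedge n]-R\eta_\ell .$$
Thus $\mathbb E\,T\le2R(\ell+\eta_\ell)/\Delta$, and
$$\mathbb E\,Y_T\ge\Delta-u\,\mathbb E\,T\ge\Delta/2.$$
Since $Y_T\le R\ell$, the ideal play passes with probability at least $\Delta/(2R\ell)$. By (3), $\mathrm{COMP}_\ell(v)\le\log(2R\ell|J|/\Delta)$.

Now apply Lemma 1 with $v'=\mathrm{val}-u/2$. It gives $\log|\mathcal L|\le C\log\ell$ for a constant $C$ and all $\ell\ge2$. By Proposition 2 and the Theorem, $w(\theta)\le\mathrm{val}-u/2$ whenever $\theta>C(\log\ell)/\ell$. Take $\ell$ to be a large constant multiple of $\theta^{-1}\log(1/\theta)$, and note that $u$ has order $1/(\ell\log\ell)$. ∎

In particular, $w(0+)=\mathrm{val}$, and $w(\theta)<\mathrm{val}$ for every $\theta>0$.

## 5 Application 2: Decisive Advantages

Call an action pair a *hit* if $g(i,j)\le v_*$. Define the fractional covering number $\chi$ by
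$$\frac1\chi=\max_q\min_i\ q\{j:(i,j)\text{ is a hit}\},$$
where $q$ ranges over mixed actions of player 2.

**Proposition 5.** *If $\theta>0$ and $\theta\ge\log\chi$, then $w(\theta)=v_*$. If every row of $g$ has minimum $v_*$, then $w(\theta)>v_*$ for all $0<\theta<\log\chi$.*

*Proof.* Let player 2 play independently from an optimal $q$. A walk of hits exits any $v_*$-safe module of size $\ell$ within $\ell$ steps, so this code passes with probability at least $\chi^{-\ell}$. Hence $\kappa(v_*)\le\log\chi$. Continuity of $w$ covers the case $\theta=\log\chi$.

For the second claim, every hit pays exactly $v_*$, and every other pair pays at least $v_*+\sigma$ for some $\sigma>0$. By the minimax theorem, player 1 has a mixed action against which each $j$ hits with probability at most $1/\chi$. Draw a chain independently from it. Passing at level $v_*+\sigma\delta$ allows at most $\delta\ell$ misses, an event of probability at most $\binom{\ell}{\lfloor\delta\ell\rfloor}\chi^{-(1-\delta)\ell}$. Therefore
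$$\liminf_{\delta\downarrow0}\kappa(v_*+\sigma\delta)\ge\log\chi. \qquad ∎$$

## 6 Application 3: The Value of Reacting

Consider matching pennies, with payoff 1 for a mismatch, called a *mistake*, and 0 for a match. Here $v_*=0$, and the decisive exponent is $\log2$. The oblivious limit $w_{\rm obl}(\theta)$ is the $\delta\le1/2$ whose binary entropy equals $\log2-\theta$. Thus $w_{\rm obl}(\log2-u)\sim u/\log(1/u)$ as $u\downarrow0$.

**Proposition 6.** *As $\delta\downarrow0$,*
$$\kappa(\delta)\ge\log2-\tfrac12\delta\log(1/\delta)-O(\delta).$$
*Consequently, $w(\log2-u)\ge(2-o(1))\,w_{\rm obl}(\log2-u)$ as $u\downarrow0$.*

*Proof.* Let $\delta$ be small and put $a=\lceil\delta^{-1/2}\rceil$. The module has states $1,\dots,\ell$ and entry 1. State $t$ plays a uniform random bit $x_t$. A match leads to $t+1$, where $\ell+1$ is the exit. A mistake leads to $\max(1,t-r_t)$, with $r_t$ uniform on $\{a,\dots,2a-1\}$. All draws are independent.

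Every cycle has mistake frequency at least $1/(2a)>\delta$, so the module is $\delta$-safe. A play that exits after $n$ mistakes lasts at most $\ell+2an$ periods. Passing therefore requires
$$n\le n_0:=\frac{\delta\ell}{1-2a\delta}.$$

Call a bit string *good* if any two of its windows of length $a$, starting between 1 and $a-1$ places apart, are different. Let $G_t$ count good strings of length $t$. We bound $G_t$ by the counting method of Rosenfeld (2020). If appending a bit spoils a good string of length $t$, the result is determined by the offending shift and by its first $t+1-a$ bits. Hence $G_{t+1}\ge2G_t-aG_{t+1-a}$ for $t\ge a$, while $G_{t+1}=2G_t$ for $t<a$. With $\beta=2(1-\delta)$, we have $a\beta^{1-a}\le2\delta$ for small $\delta$. Induction gives $G_{t+1}\ge\beta G_t$. Thus $x$ is good with probability at least $(1-\delta)^\ell$.

Fix a pure strategy. Let $n_t$ be the number of mistakes between the first visits to $t$ and $t+1$, with $n_t=\infty$ if $t+1$ is never reached. For $t\ge2a$, condition on $(x_s,r_s)_{s<t}$, and suppose that $t$ is reached and that $x_1\dots x_{t-1}$ is good.

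With probability $1/2$, $n_t=0$. Otherwise the play falls back to $t-r_t$. To have $n_t=1$, player 2 must then match $a$ times in a row. Its actions along a mistake-free continuation form a fixed sequence, and by goodness this sequence agrees with the window at $t-r_t$ for at most one value of $r_t$. So, with $z=\sqrt\delta$, the conditional mean of $z^{n_t}$ is at most
$$\tfrac12\big(1+z/a+z^2\big)\le\tfrac12(1+2\delta).$$
Multiplying these bounds over $t$ and applying Markov's inequality gives
$$\Pr(\text{pass}\mid x\text{ is good})\le(1-\delta)^{-\ell}\,z^{-n_0}\Big(\frac{1+2\delta}{2}\Big)^{\ell-2a}.$$
Take $\mu$ in (3) to be the law of the module conditional on goodness. Since $a\delta=O(\sqrt\delta)$, the bound on $\kappa$ follows. Inverting it gives the bound on $w$. ∎

## 7 Discussion

Measuring automata by description length yields a single function that both limits what player 2 can do and is attained by a pure strategy. This proves that the value converges at every positive memory exponent and that its limit is continuous. The applications also show why the oblivious case does not extend directly: reacting to the opponent changes the limit even in matching pennies.

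The characterization is variational. Each $\mathrm{COMP}_\ell(v)$ is determined by a finite game, and Proposition 2 turns it into an upper bound on $w$. No closed form for $w$ is claimed, however, and the gaps in Table 1 remain open.

## Appendix

### A Proof of Lemma 2

Let $\lambda(y)$ be the length of a shortest lasso from $y$, and let $B_s(y)$ be the set of vertices reachable from $y$ in at most $s$ steps. If $y'\in B_s(y)$, then $\lambda(y')\ge\lambda(y)-s$.

Fix an integer $t\ge2$. We first show that
$$\lambda(y)>td\quad\Longrightarrow\quad|B_t(y)|\ge td.\tag{5}$$
Suppose $|B_t(y)|<td$. For $s<t$, the set $B_s(y)$ contains no cycle, since a cycle there would give a lasso of length at most $|B_s(y)|$. So some vertex of $B_s(y)$ has all its out-neighbors outside that set, and $|B_{s+1}(y)|\ge|B_s(y)|+d$. Summing over $s$ gives $|B_t(y)|\ge td$, a contradiction.

Fix $n_0$, and put
$$h=t(t+1)+td,\qquad p=\lceil t\log n_0\rceil+1,$$
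$$H=h+pt+t^3d,\qquad\alpha=\frac{(t+1)^2+1}{(t-1)^2}.$$
We prove by induction on $n\le n_0$ that
$$\lambda(x)\le H+\alpha n/d\tag{6}$$
for every vertex $x$ of every $n$-vertex graph with out-degrees at least $d$. The lemma follows by taking $n=n_0\to\infty$ and then $t\to\infty$. We may assume $\lambda(x)>H$.

*Finding a large set to remove.* Let $W_j=\{y:\lambda(y)>h+jt\}$. The first $t^3d$ vertices of any walk from $x$ are distinct and lie in $W_p$, so $|W_p|\ge t^3d$. Since $(1-1/t)^pn_0<1$, some $j<p$ satisfies
$$|W_{j+1}|\ge(1-1/t)|W_j|.$$
For each $y\in W_{j+1}$, the ball $B_t(y)$ lies in $W_j$ and has at least $td$ elements, by (5).

Draw $t$ vertices independently and uniformly from $W_j$, and put $\rho=td/|W_j|\le t^{-2}$. Each such ball contains a drawn vertex with probability at least $1-(1-\rho)^t\ge t\rho(1-1/t)$. The expected number of vertices $y\in W_{j+1}$ whose ball does so is therefore at least $(t-1)^2d$. Hence there is $Z\subseteq W_j$, with $|Z|\le t$, such that the set $A$ of vertices that can reach $Z$ within $t$ steps has
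$$|A|\ge(t-1)^2d.$$

*Contracting.* From any $a\in A$, walk to $Z$ in at most $t$ steps. As long as the vertex reached has an out-neighbor in $A$, step there and again walk to $Z$ in at most $t$ steps. This process cannot end two of these trips at the same $z\in Z$, because the first repetition would give $\lambda(z)\le t(t+1)\le h$. It therefore stops at a vertex $z(a)$ with no out-neighbor in $A$.

Define a graph on the vertices outside $A$ as follows. A vertex with no out-neighbor in $A$ keeps its edges. Any other vertex selects an out-neighbor $a\in A$ and receives the out-neighbors of $z(a)$ as its own. The new graph is nonempty, and its out-degrees are at least $d$. Let $x'=x$ if $x\notin A$, and otherwise let $x'$ be an out-neighbor of $z(x)$. By induction, $x'$ starts a lasso in the new graph of length
$$L'\le H+\alpha(n-|A|)/d.$$

*Expanding.* Replace each edge of this lasso, and the initial connection from $x$ to $x'$, by the corresponding walk in the original graph. The result is a lasso from $x$. It consists of at most $L'+1$ single steps, together with *legs* of at most $t+1$ steps that end in $Z$.

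If there are more than $t$ legs, cut the walk after leg $t+1$. Two of the retained legs end at the same vertex at different times, so the shortened walk still begins with a lasso. In either case,
$$\lambda(x)\le L'+1+(t+1)^2\le H+\alpha n/d,$$
because $\alpha|A|/d\ge(t+1)^2+1$. This proves (6). ∎

### B Proof of Lemma 3

Put $\gamma=v'-v_*>0$. By (4), a best reply raises the potential by at least $\gamma$, and no transition lowers it by more than $R$. Define
$$n=\Big\lceil\frac{\eta_{2b^2}+1}{\log2}\Big\rceil,\qquad T=2b^2(n+1),\qquad H=R\big(\log_2(eTb)+2\big).$$
Then $T$ is polynomially bounded in $b$, and $H=O(\log b)$. Let $\mathcal F_1$ consist of all words of length at most $H/\gamma+1$.

Fix a starting state $s$. Let
$$B=\{s':\phi(s)<\phi(s')\le\phi(s)+H\},$$
and let $U$ consist of the $b^2$ lowest-ranked states with potential above $\phi(s)+H$, or all such states if there are fewer.

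Playing best replies gives a word in $\mathcal F_1$ that reaches either the exit or a state $s_1$ with $\phi(s_1)>\phi(s)+H$. If it reaches the exit, or $|B|\ge b$, or $s_1\notin U$, the lemma holds with $r=1$. Assume from now on that $|B|<b$ and $s_1\in U$.

*The learner.* From $s_1$, player 2 runs a weighted-majority procedure (Littlestone and Warmuth, 1994), with restarts in the manner of Herbster and Warmuth (1998). Its only advice is the table of outputs and transitions of the module induced by $B$.

A *hypothesis* is a module together with a current state. Initially, every module of size $2b^2$, placed at its entry, has weight 1. In each of at most $T$ periods, the learner does the following.

1. If the total weight is $W$, it adds one hypothesis for each state of $B$, using the known table and giving it weight $W/(Tb)$.
2. It predicts an action of player 1 with the largest total weight and plays a best reply to it.
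3. It discards hypotheses that predicted an action other than the observed one, advances the rest using its own action, and discards those that exit.

Step 1 multiplies the total weight by at most $1+1/T$. A wrong prediction removes at least half of the weight. Thus, over any interval containing $q$ wrong predictions,
$$\text{the total weight is multiplied by at most }e\,2^{-q}.\tag{7}$$

*The play leaves $B\cup U$ within $T$ periods.* While the play stays in this set, the hypothesis induced by $B\cup U$ with entry $s_1$ survives with weight 1. By (7), at most $n$ of the steps that stay inside are wrong predictions. A run of correct predictions strictly raises the potential, so it has at most $2b^2-1$ steps inside the set. The number of steps that stay inside is therefore at most
$$n+(n+1)(2b^2-1)=T-1.$$

*The play does not leave downward.* Suppose it leaves to a state of potential at most $\phi(s)$, and consider its last visit to $U$. Since $H>R$, the next state lies in $B$. The play then remains in $B$ until its final step.

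In the first period of this stay, the learner adds a correct hypothesis of weight $W/(Tb)$, which survives as long as the play is in $B$. By (7), at most $\log_2(eTb)$ of the steps that stay in $B$ are wrong predictions. Correct predictions do not lower the potential. Counting also the step into $B$ and the step out, the total fall is at most
$$R\big(\log_2(eTb)+2\big)=H.$$
The fall started above $\phi(s)+H$, so it ends above $\phi(s)$, a contradiction.

The play therefore reaches the exit or a state ranked above all of $U$. In the latter case $|U|=b^2$, and the rank has risen by at least $b^2$.

Let $\mathcal F_2$ consist of the plans specified by a word in $\mathcal F_1$, a table with fewer than $b$ states, and a duration of at most $T$ for the learner. Then $\log|\mathcal F_2|=O(b\log b)$, and the plan just described belongs to $\mathcal F_2$. ∎
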